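# Exact simulation of multivariate stable and infinitely divisible laws from finitely many jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an exact sampler for $\alpha$-stable random vectors with an arbitrary nondegenerate spectral measure, for every $\alpha\in(0,2)$ and every dimension. It needs only independent samples from the spectral measure and, when $\alpha\ge1$, its mean. This is the input of the approximate LePage method. For fixed $\alpha$, the expected cost is polynomial in the dimension and in a condition number. The result follows from a general exact sampler for infinitely divisible laws given by shot-noise series, including laws of infinite variation.

## 1. The problem and the results

An infinitely divisible vector without Gaussian part is a possibly compensated sum of the atoms of a Poisson random measure. Usually there are infinitely many atoms. Can the sum be sampled exactly after generating only finitely many?

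The central case is the stable law, with characteristic function
$$
u\mapsto\exp\big(-\Lambda\,\mathbb E\Psi_\alpha(u\cdot\Theta)+i\,u\cdot\mu\big).\tag{1}
$$
Here $\Lambda>0$, $\mu\in\mathbb R^d$, and
$$
\Psi_\alpha(y)=|y|^\alpha\big(1-i\tan\tfrac{\pi\alpha}2\operatorname{sgn}y\big)\quad(\alpha\ne1),\qquad \Psi_1(y)=|y|+\tfrac{2i}\pi y\log|y|.
$$
When $|\Theta|=1$, the spectral measure is $\Lambda$ times the law of $\Theta$. We allow $|\Theta|\le1$.

### Previous results

* **Stable laws.** Exact samplers are known for $d=1$ [6], for finitely supported spectral measures [13], and for sub-Gaussian laws, and hence for independent sums of these. General spectral measures are treated approximately, by discretisation [5] or by truncating the LePage series [2]. The 2026 package of Tabbara et al. [18] uses truncation.
* **Other infinitely divisible laws.** In one dimension there are exact methods for classes of nonnegative laws [7], and Fourier methods that require the characteristic function and analytic bounds [9]. In 2026, Grabchak [12] gave the first tractable exact method for exponentially tempered stable laws of infinite variation. It covers $d=1$ and finitely supported spectral measures. For infinite support, or general tempering, it yields approximations.
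* **General methods.** The standard general methods discard the small jumps [15] or replace them by a Gaussian [1, 8], and are biased. Generic exact samplers with finite expected cost were recently found for elliptic diffusions [3], which have no jumps.

To our knowledge, exact simulation of (1) for a general spectral measure in general dimension was open.

### New results

We use the usual real-number model of random variate generation [10]. Arithmetic, comparisons, rounding, elementary functions, uniform draws and oracle calls have unit cost. Constants depending only on $\alpha$ are available.

**Theorem 1.** Fix $\alpha\in(0,2)$. Suppose that $|\Theta|\le1$ and $\lambda:=\lambda_{\min}(\mathbb E\,\Theta\Theta^{\mathsf T})>0$.

**(a)** There is an algorithm which, given $d,\Lambda,\mu,\mathbb E\Theta$ and independent samples of $\Theta$, returns a vector with exactly the law (1). It is not told $\lambda$. Its expected cost is at most $C_\alpha(d/\lambda)^{14/(2-\alpha)}$.

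**(b)** For $\alpha<1$, a variant does not need $\mathbb E\Theta$. Its expected cost is at most $C_\alpha(d/\lambda)^{8/(1-\alpha)}$.

**(c)** A power of $1/\lambda$ is unavoidable. For each $\lambda\le1/4$, every exact algorithm with the input of (a) uses at least $c_\alpha/\lambda$ samples on average on some instance with $d=2$. Here $c_\alpha>0$.

For the general theorem, let an oracle return, for any $t>0$, a fresh sample of a pair $(Z_t,D_t)\in\mathbb R^d\times\mathbb R^d$, whose law depends measurably on $t$. Put
$$J_t=Z_t+UD_t,$$
where $U$ is an independent uniform variable on $[0,1]$. Thus a jump is a uniform point on a random segment. The value $D_t=0$ is allowed.

Fix $\chi=1$ for a compensated series, or $\chi=0$ for an uncompensated one. We assume:

**(A)** For $t>1$, $|J_t|^{1+\chi}\le w(t)$ almost surely, where $w$ is positive, nonincreasing and integrable on $[1,\infty)$. We can evaluate $w$, the tail $v(T)=\int_T^\infty w$, its inverse, and the centring $m(T)=\chi\int_1^T\mathbb EJ_t\,dt$.

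Let $(\Gamma_i)$ be a unit-rate Poisson process on $(0,\infty)$ with independent marks, and set
$$
X=\lim_{T\to\infty}\Big(\sum_{\Gamma_i\le T}J_{\Gamma_i}-m(T)\Big).\tag{2}
$$
The part with $\Gamma_i>1$ is an $L^2$-bounded martingale if $\chi=1$, and converges absolutely if $\chi=0$. The limit is infinitely divisible, with Lévy measure $\int_0^\infty\mathbb P(J_t\in\cdot)\,dt$ on $\mathbb R^d\setminus\{0\}$.

We need the segments to span the space, qualitatively or quantitatively.

**(B)** For every $u\ne0$, $\int_1^\infty\mathbb P(u\cdot D_t\ne0)\,dt=\infty$.

**(C)** We have $w(t)=ct^{-1-q}$ with $c,q>0$, and for a known $\kappa>0$,
$$
\varepsilon_k:=\mathbb P\Big(\lambda_{\min}\Big(\sum_{2^{k-1}<\Gamma_i\le2^k}D_{\Gamma_i}D_{\Gamma_i}^{\mathsf T}\Big)\le2^{-\kappa k}\Big)\longrightarrow0 .
$$

**Theorem 2.** Under (A) and (B), Algorithm S below stops almost surely, and its output has exactly the law of $X$. Under (A) and (C), the same holds and the expected cost is finite.

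**Corollary 3.** The following can be sampled exactly with finite expected cost.

**(a)** Tempered stable laws with Lévy measure
$$\nu(B)=\Lambda\,\mathbb E\int_0^\infty\mathbf 1_B(r\Theta)\,g(r,\Theta)\,\alpha r^{-1-\alpha}dr .$$
Here $\Theta$ is a unit vector that we can sample, with $\lambda>0$. The function $g\ge0$ can be evaluated, is nonincreasing in $r$, and has $g(0+,\theta)=1$. For $\alpha\ge1$ we also need the centring $m$, which vanishes in the symmetric case.

**(b)** The finite-dimensional distributions of symmetric linear fractional stable motion.

**(c)** Independent sums $X+X'$, where $X$ satisfies (A) and (C), and $X'$ satisfies only (A), with the same $\chi$ and a power function $w$.

Ordering the jumps by size gives a series as required of $X'$ for every Lévy measure of Blumenthal–Getoor index below 2. So, given the oracles and centring, (a) and (c) cover every such Lévy measure that dominates a nondegenerate truncated stable Lévy measure.

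### The idea

Brück [4], extending [11, 17], simulates the *maximum* of an infinite Poisson random measure exactly. He explores it from the top down in finite slices, uses the fact that the unexplored part is still Poisson, and stops when that part can no longer affect the answer.

We apply this scheme to *sums*. Every atom affects a sum, so the stopping event has to be created. We first hide a small independent noise inside the large jumps, without changing their law. We then show that, with high probability, all unexplored atoms can be absorbed into this noise exactly. When absorption fails, what remains is again a Poisson sum, and we continue with the next slice.

## 2. Absorbing infinitely many jumps

For $a>0$ define
$$
f_a(x)=(a-|x|^2)_+^2,\qquad M(a)=\int_{\mathbb R^d}f_a=\frac{8a^2\operatorname{vol}(B_{\sqrt a})}{(d+2)(d+4)},
$$
where $B_r$ is the centred ball of radius $r$. Thus $M(a)=M(1)a^p$ with $p=d/2+2$.

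Let $K$ have density $f_1/M(1)$. It can be sampled as the first $d$ coordinates of a uniform point on the unit sphere of $\mathbb R^{d+6}$. The vector $\sqrt aK$ has density $f_a/M(a)$.

Define
$$
h_{a,\omega,z}(x)=f_a(x-z)-f_a(x)+\chi\,z\cdot\nabla f_a(x)+\omega\,\partial_af_a(x).
$$

**Lemma 4.** Let $0<a\le1/16$, $0<\omega\le a/d^2$ and $|z|^{1+\chi}\le\omega$. Then
$$0\le h_{a,\omega,z}\le29a\omega,\qquad\int h_{a,\omega,z}=\omega M'(a).$$
The density proportional to $h_{a,\omega,z}$ can be sampled with expected cost $O(d^2)$.

*Proof.* Write $\phi(y)=y_+^2$, $A=a-|x|^2$ and $\delta=2x\cdot z-|z|^2$. Then
$$
h_{a,\omega,z}(x)=\big[\phi(A+\delta)-\phi(A)-\delta\phi'(A)\big]+b\,\phi'(A),
\qquad b=\omega-|z|^2+2(1-\chi)\,x\cdot z .
$$
The bracket lies in $[0,\delta^2]$, because $\phi$ is convex and $\phi'$ is 2-Lipschitz.

The last term vanishes unless $|x|<\sqrt a$, and there $0\le b\le2\omega$. For $\chi=1$ this is immediate. For $\chi=0$ it follows from $|z|^2+2|x||z|\le|z|(\frac1{16}+\frac12)\le\omega$. Hence $h\ge0$.

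In both cases $|z|\le\sqrt\omega\le\sqrt a/d$. So $h$ is supported in $B_r$ with $r=\sqrt a(1+1/d)$. On this ball $|\delta|\le5\sqrt{a\omega}$ and $\phi'(A)\le2a$, which gives $h\le25a\omega+4a\omega$.

The first three terms in the definition of $h$ have total integral zero. Therefore $\int h=\omega M'(a)$.

Finally, use rejection from the uniform law on $B_r$. A trial costs $O(d)$ and succeeds with probability
$$
\frac{\omega M'(a)}{29a\omega\operatorname{vol}(B_r)}=\frac4{29(d+2)(1+1/d)^d}\ge\frac1{20(d+2)} .\qquad\square
$$

For $T\ge1$ and $s\ge0$, define the remainder
$$
R(T,s)=\lim_{T'\to\infty}\Big(\sum_{T<t_i\le T'}J_{t_i}-s\big(m(T')-m(T)\big)\Big),
$$
where $(t_i)$ is a Poisson process of rate $s$. Summands in distributional identities below are independent.

Suppose that
$$
0<a\le\tfrac1{16},\qquad0<s\le1,\qquad v(T)\le\frac a2,\qquad w(T)\le\frac a{2d^2}.\tag{3}
$$

**Trial$(a,T,s)$.** Write $v=v(T)$.

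1. Draw a uniform $U$ and put $u=a(1-U^{1/p})/v$.
2. If $u\ge s$, declare *success* and return $Y=\sqrt{a-vs}\,K$.
3. Otherwise declare *failure*. Draw $t$ with density $w(t)/v$ on $(T,\infty)$, by inversion. Draw $z$ with the law of $J_t$. Draw $Y$ with density proportional to $h_{a-vu,w(t),z}$. Return $Y$ and the new rate $s'=s-u$.

Lemma 4 applies in step 3, since $a-vu\ge a/2$.

**Lemma 5 (absorption).** Assume (3). The vector equal to $Y$ on success, and to $Y+R(T,s')$ with a fresh remainder on failure, has the law of $\sqrt aK+R(T,s)$. The probability of failure is at most $p\,v(T)/a$.

*Proof.* We first prove that, for every $x$,
$$
\mathbb Ef_a\big(x-R(T,s)\big)=f_{a-vs}(x)+\int_0^s\!\!\int_T^\infty\mathbb E\,h_{a-vu,w(t),J_t}\big(x-R(T,s-u)\big)\,dt\,du,\tag{4}
$$
where $J_t$ is independent of the remainder.

Fix $T'<\infty$. Let $R'_s$ be the remainder restricted to $(T,T']$, and let $v'=\int_T^{T'}w$. As a process in $s$, $R'_s$ is compound Poisson with drift. The semigroup $P_sF(x)=\mathbb EF(x-R'_s)$ has generator
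$$
LF(x)=\int_T^{T'}\mathbb E\big[F(x-J_t)-F(x)+\chi J_t\cdot\nabla F(x)\big]\,dt,\qquad F\in C^1_c(\mathbb R^d).
$$
Each $f_b$ lies in $C_c^1$. In the supremum norm, $b\mapsto f_b$ is continuously differentiable and $b\mapsto Lf_b$ is continuous. So, with $b=a-v'u$,
$$
-\frac d{du}P_{s-u}f_{a-v'u}=P_{s-u}\big(Lf_b+v'\partial_bf_b\big)=P_{s-u}\int_T^{T'}\mathbb E\,h_{b,w(t),J_t}\,dt .
$$
Integrating over $u\in[0,s]$ gives (4) for the restricted remainder.

Now let $T'\to\infty$. Then $v'\to v$, and the restricted remainders converge almost surely. The function $h_{b,\omega,z}(x)$ is continuous in $(b,x)$, and the integrand is at most $29aw(t)$. Dominated convergence gives (4).

Divide (4) by $M(a)$. The left side becomes the density of $\sqrt aK+R(T,s)$.

In the trial, $\mathbb P(u\ge y)=M(a-vy)/M(a)$ for $0\le y\le s$. So success contributes the subdensity $f_{a-vs}/M(a)$. On failure, the densities of $u$, of $t$, and of $Y$ given $(u,t,z)$ multiply to
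$$
\frac{vM'(a-vu)}{M(a)}\cdot\frac{w(t)}v\cdot\frac{h_{a-vu,w(t),z}}{w(t)M'(a-vu)}=\frac{h_{a-vu,w(t),z}}{M(a)} .
$$
After adding $R(T,s-u)$ and integrating, this is the last term of (4) divided by $M(a)$.

The probability of failure is $1-(1-vs/a)^p\le pv/a$. $\square$

## 3. Sampling the remainder with a small added noise

A failed trial uses up its copy of $K$, so we keep an infinite reserve. Let $Q$ be uniform on $[0,1)^d$, and let $K_1,K_2,\dots$ be independent copies of $K$. Set
$$
W_j=\frac Q{2\sqrt d}+\sum_{i\ge j}2^{-i-1}K_i\qquad(j\ge1).
$$
Then $|W_1|\le1$. The uniform term lets us sample this infinite sum by random-lattice rounding, as in Wilson's multishift coupler [19].

**Lemma 6.** $W_j$ can be sampled exactly with expected cost $O(d\log2d)$, uniformly in $j$.

*Proof.* We need to sample $Q+S$, where $S=\sqrt d\sum_{i\ge j}2^{-i}K_i$. Let $Q'$ be an independent uniform point of $[0,1)^d$. Given $S$, the vector $Q'+\lceil S-Q'\rceil$, with coordinatewise ceiling, is uniform on $S+[0,1)^d$. It therefore has the required law.

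The partial sum $S_n$ over $j\le i\le n$ satisfies $|S-S_n|\le\sqrt d\,2^{-n}$. Stop at the first $n$ for which every coordinate of $S_n-Q'$ is farther than $\sqrt d\,2^{-n}$ from $\mathbb Z$. The ceiling is then determined.

Since $S_n-Q'$ is uniform modulo $\mathbb Z^d$, the test at $n$ fails with probability at most $2d^{3/2}2^{-n}$. So $O(\log2d)$ terms are needed on average. $\square$

**Algorithm R$(\rho,T_0)$**, for $0<\rho\le1$ and $T_0\ge1$. Start with $y=0$ and $s=1$. For $j=1,2,\dots$:

1. Put $a_j=\rho^24^{-j-1}$. Let $T_j$ be the first of $T_{j-1},2T_{j-1},4T_{j-1},\dots$ with
$$\max\{v(T_j),w(T_j)\}\le\frac{2^{-j}a_j}{3d^2}.$$
2. Simulate a rate-$s$ Poisson process on $(T_{j-1},T_j]$. Add its jumps to $y$, and subtract $s(m(T_j)-m(T_{j-1}))$.
3. Run Trial$(a_j,T_j,s)$ and add $Y$ to $y$. On success, sample $W_{j+1}$ and return $y+\rho W_{j+1}$. On failure, replace $s$ by $s'$.

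**Proposition 7.** Under (A), Algorithm R stops almost surely and returns a vector with the law of $\rho W_1+R(T_0,1)$. If $w(t)=ct^{-1-q}$, its expected cost is at most
$$C_{c,q}\,d^2\big(T_0+(d/\rho)^{2/q}\big).$$

*Proof.* Step 1 guarantees (3). Since $p\le3d^2$, round $j$ fails with conditional probability at most $2^{-j}$. Hence round $j$ is reached with probability at most $2^{-j(j-1)/2}$.

To the state $(y,s)$ at the start of round $j$, attach the law of
$$y+\rho W_j+R(T_{j-1},s).$$
To a stopped state, attach the point mass at the output. We claim that each round preserves the average of the attached law.

Step 2 preserves it because a Poisson process has independent restrictions to disjoint sets. Step 3 preserves it by Lemma 5 and the identity $\rho W_j=\sqrt{a_j}K_j+\rho W_{j+1}$.

So the target law equals $\mathbb P(\text{stopped by round }j,\ \text{output}\in\cdot)$ plus a nonnegative measure of mass $\mathbb P(\text{not stopped by round }j)$. Letting $j\to\infty$ proves exactness.

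For a power function $w$, we have $T_j\le T_0+C_{c,q}(8^jd^2/\rho^2)^{1/q}$. Given that round $j$ is reached, its expected cost is $O(d^2T_j)$ by Lemmas 4 and 6. Summing against $2^{-j(j-1)/2}$ gives the bound. $\square$

## 4. Hiding the noise in the large jumps

We now find the noise $\rho W_1$ inside $X$ itself. The construction is in the spirit of Nummelin splitting [14]. It uses the fact that a uniform variable stays uniform after an independent shift modulo 1.

**Algorithm S.** Take $\kappa$ from (C). If only (B) is assumed, take any $\kappa>0$. Start with $x=0$ and an empty list. For $k=1,2,\dots$:

1. Simulate the Poisson points in $(2^{k-1},2^k]$, or in $(0,2]$ if $k=1$. For each point, call the oracle, add $Z$ to $x$, and append $D$ to the list. Do not draw its uniform multiplier.
2. Write the list as $D_1,\dots,D_n$ and put $G=\sum_iD_iD_i^{\mathsf T}$. If $G-2^{-\kappa k}I$ is not positive definite, go to the next $k$.
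3. Otherwise make an *attempt*. Put $\eta=2^{-k}/(2n)$ and $\rho=\eta\,2^{-\kappa k/2}$. Draw independent uniforms $V_1,\dots,V_n$.
4. If all $V_i$ lie in $(\eta,1-\eta)$, the attempt succeeds. Return
$$x+\sum_iV_iD_i-m(2^k)+\big[\text{output of Algorithm R}(\rho,2^k)\big].$$
5. Otherwise sample $W_1$ and put
$$U_i=\big(V_i+\rho\,(G^{-1}D_i)\cdot W_1\big)\bmod1.\tag{5}$$
Add $\sum_iU_iD_i$ to $x$ and empty the list.

### Proof of Theorem 2

**Each stage preserves the law.** To the state after step 1 of stage $k$, attach the law of
$$
x+\sum_{i=1}^nU_iD_i-m(2^k)+R(2^k,1),\tag{6}
$$
with fresh independent uniforms $U_i$. For $k=1$, its average is the law of $X$. Revealing a further slice preserves this average.

In an attempt, we may realise the $U_i$ in (6) by formula (5), with $W_1$ independent of everything else. Indeed, given $W_1$, the variables in (5) are independent and uniform. Step 5 samples exactly these variables given $(V_i)$.

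Put $b_i=G^{-1}D_i$. Then
$$\sum_ib_ib_i^{\mathsf T}=G^{-1},\qquad\sum_iD_ib_i^{\mathsf T}=I.$$
The first identity gives $|b_i|\le2^{\kappa k/2}$, so every shift in (5) has size at most $\eta$. On success, therefore, no reduction modulo 1 occurs. The second identity then gives
$$
\sum_iU_iD_i=\sum_iV_iD_i+\rho W_1 .
$$
Success depends only on $(V_i)$. So $W_1$ keeps its law and stays independent of the remainder. By Proposition 7, step 4 samples the conditional law of (6).

As in Proposition 7, exactness follows once we show that the algorithm stops. Let $\tau$ be the stage at which it does.

**Stopping under (B).** Almost surely, for every $k$, the vectors $D_{\Gamma_i}$ with $\Gamma_i>2^k$ span $\mathbb R^d$. To see this, condition on those with $2^k<\Gamma_i\le2^l$. If they do not span, choose $u\ne0$ orthogonal to them. By (B) and independence, almost surely some later atom has $u\cdot D\ne0$. So the dimension of the span cannot stabilise below $d$.

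Between attempts, $G$ increases and the threshold $2^{-\kappa k}$ tends to zero. Hence there is a first attempt, and every failed attempt is followed by another. An attempt at stage $k$ fails with probability at most $2n\eta=2^{-k}$. By the Borel–Cantelli lemma only finitely many attempts fail, so $\tau<\infty$.

**Cost under (C).** At stage $l$, the list contains the whole $l$-th slice, which is independent of the earlier stages. Therefore
$$
\mathbb P(\tau>k)\le\prod_{l\le k}\min\{1,\varepsilon_l+2^{-l}\}.\tag{7}
$$

Let $N_k$ be the number of Poisson points in $(0,2^k]$. Apart from Algorithm R, stage $k$ has conditional expected cost $O(d^3(1+N_k))$. If it calls Algorithm R, then $1/\rho\le2N_k2^{k(1+\kappa/2)}$.

We have $\mathbb EN_k^r\le C_r2^{kr}$ for each $r>0$. Proposition 7 and the Cauchy–Schwarz inequality now give
$$
\mathbb E[\text{cost}]\le C_{c,q,\kappa}\,d^{\,3+2/q}\sum_{k\ge1}2^{\gamma k}\,\mathbb P(\tau\ge k)^{1/2},\qquad\gamma=\max\Big\{1,\frac{4+\kappa}q\Big\}.\tag{8}
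$$
The factors in (7) tend to zero, so $\mathbb P(\tau\ge k)$ decays faster than any exponential. Thus $\tau<\infty$ almost surely, and (8) is finite. $\square$

## 5. Proof of Theorem 1

Take $Z_t=0$ and $D_t=t^{-1/\alpha}\Theta$. Use $\chi=1$ for (a) and $\chi=0$ for (b). Then (A) holds with
$$
w(t)=t^{-1-q},\qquad q=\frac{1+\chi}\alpha-1>0,\qquad m(T)=\frac\chi2\,\mathbb E\Theta\int_1^Tt^{-1/\alpha}dt .
$$

**The law.** The vector $X$ in (2) has characteristic function $\exp\mathbb E\psi(u\cdot\Theta)$, where
$$
\psi(y)=\int_0^\infty\mathbb E\big[e^{iyUt^{-1/\alpha}}-1-i\chi\,yUt^{-1/\alpha}\mathbf 1_{t>1}\big]\,dt .
$$
The Lévy measure of $\psi$ lives on $(0,\infty)$ and has tail
$$\int_0^\infty\mathbb P(Ut^{-1/\alpha}>r)\,dt=\frac{r^{-\alpha}}{1+\alpha}.$$
So $\psi$ is a totally skewed stable exponent:
$$\psi(y)=-A_\alpha\Psi_\alpha(y)+iB_{\alpha,\chi}\,y,\qquad A_\alpha>0.$$
For $\chi=0$ it belongs to a driftless stable subordinator, so $B_{\alpha,0}=0$.

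For $\ell>0$, the difference $\Psi_\alpha(\ell y)-\ell^\alpha\Psi_\alpha(y)$ is zero if $\alpha\ne1$, and equals $\frac{2i}\pi y\,\ell\log\ell$ if $\alpha=1$. Hence $(\Lambda/A_\alpha)^{1/\alpha}X+\mu$ has law (1) after a shift by a known multiple of $\mathbb E\Theta$. No shift is needed in case (b).

**The cost.** Take $\kappa=2/\alpha$. Let $H_k=\sum\Theta_i\Theta_i^{\mathsf T}$, summed over the slice $(2^{k-1},2^k]$. The number of terms is Poisson with mean $n=2^{k-1}$. Since $t^{-2/\alpha}\ge2^{-\kappa k}$ on this slice,
$$\varepsilon_k\le\mathbb P(\lambda_{\min}(H_k)\le1).$$

Let $\Sigma=\mathbb E\,\Theta\Theta^{\mathsf T}$. We have $\mathbb E|\Sigma^{-1/2}\Theta|^2=d$ and $|\Sigma^{-1/2}\Theta|^2\le1/\lambda$. The variance formula for compound Poisson sums gives
$$
\mathbb E\big\|\Sigma^{-1/2}H_k\Sigma^{-1/2}-nI\big\|_F^2=n\,\mathbb E|\Sigma^{-1/2}\Theta|^4\le\frac{nd}\lambda .
$$
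By Markov's inequality, $\lambda_{\min}(H_k)>n\lambda/2$ outside an event of probability at most $4d/(n\lambda)$. If $n\lambda<2$, this probability bound exceeds 1. So in all cases
$$
\mathbb P(\lambda_{\min}(H_k)\le1)\le\frac{8d}{\lambda2^k}.\tag{9}
$$

Thus (C) holds, and $\varepsilon_k+2^{-k}\le9d/(\lambda2^k)$. Let $k_0$ be the least integer with $2^{k_0}\ge9d/\lambda$. By (7), $\mathbb P(\tau>k_0+i)\le2^{-i(i+1)/2}$ for $i\ge0$. The sum in (8) is therefore at most $C_\alpha2^{\gamma k_0}$, and
$$
\mathbb E[\text{cost}]\le C_\alpha\,d^{\,3+2/q}\,(d/\lambda)^{(4+2/\alpha)/q}.
$$
Since $d\le d/\lambda$, we may add the two exponents. Their sum is $(8+3\alpha)/(2-\alpha)$ for $\chi=1$, and $(5+3\alpha)/(1-\alpha)$ for $\chi=0$. This proves (a) and (b).

**The lower bound.** Take $\Lambda=1$ and $\mu=0$. Let $\Theta$ be $\pm e_2$ with probability $\lambda$ and $\pm e_1$ otherwise, with fair signs. Define $\Theta'$ in the same way with $2\lambda$. Both have mean zero.

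The second coordinates of the two targets are distributed as $\lambda^{1/\alpha}S$ and $(2\lambda)^{1/\alpha}S$, where $S$ is standard symmetric $\alpha$-stable. Their total variation distance is a constant $c_\alpha>0$ that does not depend on $\lambda$.

Couple the two sample streams so that the pairs are independent and each pair differs with probability $\lambda$. Run the algorithm on both streams with the same internal randomness. Let $N$ be the number of samples it reads from the first stream.

The outputs agree unless one of the first $N$ pairs differs. The event $\{N\ge i\}$ is independent of the $i$-th pair. Hence
$$c_\alpha\le\sum_i\lambda\,\mathbb P(N\ge i)=\lambda\,\mathbb EN.\qquad\square$$

## 6. Proof of Corollary 3

**(a)** Put $r_t=((1+\alpha)\Lambda/t)^{1/\alpha}$. Keeping the candidate jump $Ur_t\Theta$ with probability $g(Ur_t,\Theta)$ produces the Lévy measure $\nu$.

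The oracle implements this thinning as follows. It draws $\Theta$ and a uniform $U'$.

* If $U'\le g(r_t,\Theta)$, the candidate is kept whatever $U$ is. The oracle returns $Z_t=0$ and $D_t=r_t\Theta$.
* Otherwise it draws $U$ and returns $D_t=0$ and $Z_t=Ur_t\Theta\,\mathbf 1\{U'\le g(Ur_t,\Theta)\}$.

Then (A) holds with $w(t)=r_t^{1+\chi}$, where we take $\chi=0$ if $\alpha<1$ and $\chi=1$ otherwise.

By dominated convergence, for large $t_0$ the vector $\Theta'=\Theta\,\mathbf 1\{U'\le g(r_{t_0},\Theta)\}$ has a nonsingular second-moment matrix. For $t\ge t_0$ we have $D_tD_t^{\mathsf T}\succeq r_t^2\,\Theta'\Theta'^{\mathsf T}$. Applying (9) to $\Theta'$ gives (C) with $\kappa=2/\alpha+1$.

**(b)** More generally, let $F=(F_1,\dots,F_d)$ have linearly independent components in $L^\alpha(\mathbb R)$. Its symmetric stable integral has characteristic function $\exp(-\int|u\cdot F|^\alpha)$.

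Suppose that $|F|^\alpha\le\Lambda\pi$ for a probability density $\pi$ that we can evaluate and sample. Draw $\xi\sim\pi$ and a fair sign, and put
$$\Theta=\pm\frac{F(\xi)}{(\Lambda\pi(\xi))^{1/\alpha}}.$$
Then $|\Theta|\le1$, $\mathbb E\Theta=0$, $\lambda>0$, and $\Lambda\,\mathbb E\Psi_\alpha(u\cdot\Theta)=\int|u\cdot F|^\alpha$. So Theorem 1 applies.

For linear fractional stable motion with Hurst index $H\in(0,1)$ and times $0=t_0<t_1<\dots<t_d$, the kernels are
$$F_i(x)=(t_i-x)_+^{H-1/\alpha}-(-x)_+^{H-1/\alpha}.$$
They are linearly independent, because on $(t_{i-1},t_i)$ the kernel $F_i$ is nonzero and $F_1,\dots,F_{i-1}$ vanish. The function $|F|^\alpha$ is at most a constant times $\sum_{i=0}^d|x-t_i|^{H\alpha-1}$ on $[-t_d,t_d]$. It is at most a constant times $|x|^{(H-1)\alpha-1}$ for $x<-t_d$, and it vanishes for $x>t_d$. So $\pi$ can be a finite mixture of power-law densities.

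**(c)** Run Algorithm S for $X$ until it is about to call Algorithm R, and put $T=2^\tau$. Simulate the centred sum of the atoms of $X'$ on $(0,T]$ directly.

Form a new series which, at time $t>2$, picks one of the two series by a fair coin and queries it at $t/2$. This series is bounded by a power function, and its centring is the sum of the two centrings at $t/2$. Its remainder beyond $2T$ has the law of the sum of the two remainders beyond $T$.

Call Algorithm R$(\rho,2T)$ on the new series. Proposition 7 gives exactness. The bound (8), with the new values of $c$ and $q$, gives finite expected cost. $\square$

## 7. Scope

The exponents in Theorem 1 are not optimised, and the one in (a) diverges as $\alpha\to2$. We make no claim about practical speed. The compensated case assumes that the centring is known exactly. A spectral measure supported in a proper subspace is covered when its span is known, by working in that subspace.
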